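\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,parskip}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\title{The Erd\H{o}s minimal area problem for sets of capacity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study how fast the minimal area of a polynomial lemniscate of degree $n$ decays when the zeros lie in a compact set of capacity $1$. The decay exponent equals $q/(q-2)$ whenever a critical integrability exponent $q$ of the Green function is finite. For a convex polygon with smallest angle $\theta$ the minimal area has exact order $(\log n/n)^{2-\theta/\pi}$, and for $[-2,2]$ it has order $(\log n/n)^2$. The assertion that no continuum has a larger exponent than the interval is equivalent to Brennan's conjecture. We also compute the exponent of every Jordan domain with Gevrey boundary.
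\end{abstract}
\maketitle

\section{Introduction}

To a monic polynomial $p$ we attach its unit lemniscate $\Lambda_p=\{z\in\C:|p(z)|<1\}$. Given a compact set $K\subset\C$, we write $\mathscr P_n(K)$ for the monic polynomials of degree $n$ having every zero in $K$, and $m$ for planar area. The minimal area problem of Erd\H{o}s, Herzog and Piranian \cite{EHP} concerns the numbers
\[
A_n(K)=\inf_{p\in\mathscr P_n(K)}m(\Lambda_p).
\]
We need some notation from potential theory, for which see \cite{Landkof,Ransford}. The potential and the energy of a compactly supported measure are $U_\mu(z)=\int\log|z-\zeta|\,d\mu(\zeta)$ and $I(\mu)=\int U_\mu\,d\mu$. On the set $\mathcal P(K)$ of probability measures on $K$, the maximum of $I$ is $\log\cp(K)$, attained at the equilibrium measure $\nu_K$. When $\cp(K)=1$, the function $g=U_{\nu_K}$ is the Green function of $K$ with pole at infinity.

Problem 4 of \cite{EHP} asks whether $\inf_nA_n(K)=0$ when $\cp(K)\ge1$. For $\cp(K)>1$, Ghosh and Ramachandran \cite{GR} proved the universal law $\frac1n\log A_n(K)\to-2\log\cp(K)$. For $\cp(K)=1$, the infimum was shown to vanish by Krishnapur, Lundberg and Ramachandran \cite{KLR} for $C^2$ domains, and by Tzachristas \cite{Tz} in general. In this critical case the rate of decay seems to be known only for the disc, where $A_n(\overline\D)\asymp1/\log n$ by \cite{KLR} and the work of Pendyala \cite{Pe}. On the other hand, Chebyshev polynomials give $A_n([-2,2])\le C/n$, see \cite[Theorem 4.1]{GR}. This leads to two questions about sets of capacity $1$, the first of which is posed in \cite[Section 4]{GR}.
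\begin{enumerate}[(I)]
\item Are there decay rates other than $1/n$ and $1/\log n$?
\item Which feature of $K$ determines the rate?
\end{enumerate}

To state our answer, define the decay exponent
\[
\alpha(K)=\limsup_{n\to\infty}\frac{\log(1/A_n(K))}{\log n}.
\]
Put $d_K(z)=\dist(z,K)$ and
\[
q(K)=\sup\Big\{s>2:\int_{\C\setminus K}(g/d_K)^s\,dm<\infty\Big\},
\]
with $q(K)=2$ if there is no such $s$. If $g$ vanishes on $K$, as it does for every continuum, then $q(K)$ is the supremum of the $s$ for which $\nabla g\in L^s_{\rm loc}$. Our main result, Theorem \ref{main}, shows that every compact set of capacity $1$ satisfies
\begin{equation}\label{law}
\max\{\alpha(K),1\}=\frac{q(K)}{q(K)-2}.
\end{equation}
The right side is read as $\infty$ if $q(K)=2$, and as $1$ if $q(K)=\infty$. No smoothness or connectedness is assumed. By Lemma \ref{real}, the relation \eqref{law} determines $\alpha(K)$ unless $g\le C_ad_K^a$ for every $a\in(0,1)$. It also shows that $A_n(K)$ is bounded below by a power of $n$ if and only if such a H\"older estimate holds for some $a$.

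In Section 3 we find the exact order for convex polygons. If the smallest angle is $\theta$, then
\[
A_n(K)\asymp\Big(\frac{\log n}{n}\Big)^{2-\theta/\pi},\qquad\text{and likewise}\qquad A_n([-2,2])\asymp\Big(\frac{\log n}n\Big)^2.
\]
Thus the square has rate $(\log n/n)^{3/2}$, in sharp contrast with the disc. It also follows that the bound $A_n([-2,2])\ge c/n$, announced without proof in \cite[Remark 4.2]{GR}, does not hold. It is natural to ask whether the interval has the largest exponent among all continua. We show that this is equivalent to Brennan's conjecture \cite{Brennan} on the derivatives of conformal maps.

Smooth domains have $q(K)=\infty$, and they are the subject of the last section. There the exponent depends on how far the boundary is from being analytic: a Jordan curve of finite Gevrey index $1/\gamma$ gives $\alpha(K)=(2-2\gamma)/(2-\gamma)$. Altogether, every number in $[0,1)\cup(1,2]$ is the exponent of a convex set. For the remaining sets with $q(K)=\infty$ we prove only that $\alpha(K)\le1$.

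Both halves of \eqref{law} compare $A_n(K)$ with the area that must be added to $K$ in order to raise its capacity to about $1+1/n$. The plan of first finding a measure with a mostly positive potential and then discretizing it is that of \cite{KLR,Pe,Tz}. Here the measure comes from a duality argument which measures the gain by a capacity. The use of the theorem of Nazarov, Polterovich and Sodin \cite{NPS} in lower bounds is due to \cite{KLR}.

\section{Main theorem}

From now on $\cp(K)=1$. The letters $c,C$ denote positive constants which may depend on $K$ and on exponents that have been fixed, and $B(z,r)$ is an open disc.

\begin{thm}\label{main}
Let $K\subset\C$ be a compact set of capacity $1$, and let $q=q(K)$.
\begin{enumerate}[\rm(a)]
\item For every $s\in(2,q)$ and $n\ge2$ we have $A_n(K)\ge c\,n^{-s/(s-2)}/\log n$.
\item If $2<q<\infty$, then $\alpha(K)=q/(q-2)$. If $q=2$, then $\alpha(K)=\infty$.
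\item If $2<q<\infty$ and $m(|\nabla g|>\lambda)=\lambda^{-q+o(1)}$ as $\lambda\to\infty$, then $A_n(K)=n^{-q/(q-2)+o(1)}$ along all $n$.
\end{enumerate}
\end{thm}

We first recall some standard facts. By Frostman's theorem, $U_{\nu_F}\ge\log\cp(F)$ everywhere, with equality on $F$ outside a polar set. Polar sets are null for measures of finite energy. In particular $g\ge0$, and $\nabla g=0$ a.e.\ on $K$. Off $K$, Harnack's inequality gives $|\nabla g|\le2g/d_K$. By the maximum principle, every compactly supported probability measure $\sigma$ satisfies
\begin{equation}\label{BW}
U_\sigma\le\max_KU_\sigma+g\quad\text{on }\C.
\end{equation}
If $\eta$ is a difference of compactly supported probability measures of finite energy, put $\|\eta\|^2=-I(\eta)=\frac1{2\pi}\int|\nabla U_\eta|^2dm$. Equivalently, $\|\eta\|$ is the supremum of $\int\phi\,d\eta$ over smooth (or Lipschitz) compactly supported $\phi$ with $\frac1{2\pi}\int|\nabla\phi|^2dm\le1$. Since $I(\nu_K)=0$, such a probability measure $\tau$ satisfies
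\begin{equation}\label{energy}
I(\tau)=2\int g\,d\tau-\|\tau-\nu_K\|^2.
\end{equation}
For a compact $F\supset K$ we have $\int g\,d\nu_F=\int U_{\nu_F}d\nu_K=\log\cp(F)$, and $\nabla U_{\nu_F}=0$ a.e.\ on $F$. Hence
\begin{equation}\label{increment}
\log\cp(F)=\int g\,d\nu_F=\|\nu_F-\nu_K\|^2\ge\frac1{2\pi}\int_F|\nabla g|^2dm.
\end{equation}

The proof of Theorem \ref{main} rests on two propositions, one for each direction. They involve
\[
H(z)=\sup\Big\{\frac1r\sup_{B(\zeta,r)}g:\ \zeta\in K,\ z\in B(\zeta,r)\Big\},\qquad
\mathcal E(A)=\sup_{m(X)\le A}\int_XH^2\,dm.
\]
Note that $g/d_K\le H$ off $K$.

\begin{prop}\label{upper}
Let $E$ be bounded and open, and let $F\supset K$ be compact. Suppose that each $z\in F\setminus K$ lies in a disc $B=B(\zeta,\rho)\subset E$ with $\zeta\in K$ and
\begin{equation}\label{steep}
4|z-\zeta|\sup_Bg\le\rho\,g(z).
\end{equation}
Then $A_n(K)\le m(E)+Cn^2\cp(F)^{-n/2}$, where $C$ depends only on $K$. In particular, for every $\lambda>0$,
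\begin{equation}\label{upperlambda}
A_n(K)\le m(H>\lambda)+Cn^2\exp\big(-n\lambda^2\,m(|\nabla g|>8\lambda)\big).
\end{equation}
\end{prop}

\begin{prop}\label{lower}
Let $n\ge2$, $p\in\mathscr P_n(K)$ and $A=m(\Lambda_p)$. Put $\ell_n=1$ if $K$ is convex, and $\ell_n=\log n$ otherwise. Then $\mathcal E(C\ell_nA)\ge c/n$. If $K$ is connected, then also
\begin{equation}\label{lowerconn}
\mathcal E(C\ell_nA)\ge\frac cn\log\frac{c}{A\,n\log^2n}.
\end{equation}
\end{prop}

These are tied to $q(K)$ by the following lemma.

\begin{Lemma}\label{real}
{\rm(a)} Suppose that $g=0$ on $K$. For $s>2$ and $\lambda>0$,
\begin{equation}\label{weak}
m(H>\lambda)\le C\lambda^{-s}\int_{\{|\nabla g|>c\lambda\}}|\nabla g|^s\,dm.
\end{equation}
Moreover, $q(K)=\sup\{s\ge2:\nabla g\in L^s_{\rm loc}\}$.

{\rm(b)} If $2<s<q(K)$, then $g\le Cd_K^{1-2/s}$ off $K$. Conversely, if $g\le Cd_K^a$ off $K$ for some $a\in(0,1)$, then $g=0$ on $K$ and $q(K)\ge(2-a)/(1-a)$.
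\end{Lemma}

We first deduce the theorem, and then prove the three auxiliary results.

\begin{proof}[Proof of Theorem \ref{main}]
Let $2<s<q$. By Lemma \ref{real}, $g=0$ on $K$ and $m(H>\lambda)\le C\lambda^{-s}$. Hence $\mathcal E(A)\le\lambda^2A+C\lambda^{2-s}$ for all $\lambda$, which gives $\mathcal E(A)\le CA^{1-2/s}$. Proposition \ref{lower} now yields (a).

Next let $2<s<q<s'<\infty$. There are arbitrarily large $\lambda$ with
\begin{equation}\label{goodlambda}
m(|\nabla g|>8\lambda)\ge\lambda^{-s'},
\end{equation}
for otherwise $\nabla g\in L^t_{\rm loc}$ for all $t<s'$. For such $\lambda$ and $n=\lceil\lambda^{s'-2}\log^2\lambda\rceil$, the bound \eqref{upperlambda} gives $A_n(K)\le C\lambda^{-s}$. Thus $\alpha(K)\ge s/(s'-2)$. Letting $s,s'\to q$ and using (a), we get $\alpha(K)=q/(q-2)$. Under the hypothesis of (c), the inequality \eqref{goodlambda} holds for all large $\lambda$, so the same argument covers all large $n$.

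Finally let $q=2$, and fix $a\in(0,\frac14)$. By Lemma \ref{real}(b) there are points $z_0\notin K$ for which $\delta=d_K(z_0)$ is arbitrarily small and $g(z_0)\ge\delta^a$. Let $\zeta\in K$ be nearest to $z_0$, and put
\[
E=B(\zeta,\sqrt\delta),\qquad F=K\cup\overline{B(z_0,\delta/2)}.
\]
On $F\setminus K$ we have $g\ge\delta^a/3$ by Harnack's inequality. So \eqref{steep} holds with $B=E$ when $\delta$ is small. Let $\tau$ be the uniform probability measure on $\partial B(z_0,\delta/2)$, and let $t=\delta^{2a}$. Then
\[
\log\cp(F)\ge I\big((1-t)\nu_K+t\tau\big)=2t(1-t)g(z_0)+t^2\log(\delta/2)\ge\delta^{3a}.
\]
For $n=\lceil\delta^{-4a}\rceil$, Proposition \ref{upper} gives $A_n(K)\le4\delta$. Hence $\alpha(K)\ge1/(4a)$, and $a$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Lemma \ref{real}]
(a) The function $g$ is continuous, being nonnegative, upper semicontinuous, zero on $K$ and harmonic elsewhere. The set $\{H>\lambda\}$ is the union of the discs $B=B(\zeta,r)$ with $\zeta\in K$ and $\sup_Bg>\lambda r$. Since $g(\zeta)=0$, Morrey's inequality shows that the mean of $|\nabla g|^s$ over such a disc is at least $(2c\lambda)^s$. At least half of the integral therefore comes from the set where $|\nabla g|>c\lambda$. The Vitali covering lemma gives \eqref{weak}. The formula for $q(K)$ follows from \eqref{weak}, the inequalities $|\nabla g|\le2g/d_K\le2H$ off $K$, and the decay $g/d_K=O(|z|^{-1}\log|z|)$ at infinity.

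(b) By Harnack's inequality, the integral of $(g/d_K)^s$ over $B(z,d_K(z)/2)$ is at least $c\,g(z)^sd_K(z)^{2-s}$. This gives the first claim. Now suppose that $g\le Cd_K^a$ off $K$. As $g=0$ a.e.\ on $K$, the sub-mean value inequality on small discs shows that $g=0$ on all of $K$. We have $|\nabla g|\le2g/d_K\le Cg^{1-1/a}$ where $g>0$, and $\int_{\{g\le t\}}|\nabla g|^2dm\le2\pi t$ by \eqref{increment}. Summing over the sets $\{2^{-j-1}<g\le2^{-j}\}$ gives
\[
\int_{\{g\le1\}}|\nabla g|^s\,dm\le C\sum_{j\ge0}2^{j(s-2)(1/a-1)}2^{-j}.
\]
This is finite for $2<s<(2-a)/(1-a)$, and (a) applies.
\end{proof}

For Proposition \ref{upper} we must replace a measure by $n$ points of $K$ at a cost of only $O(\log n)$. The next lemma does this for any measure. It is in the spirit of Yulmukhametov's approximation theorem \cite{Yu}, but it keeps the zeros in $K$. The proof is a variant of the exchange argument for Fekete points used in \cite{GR}. Write $K_1=\{d_K\le1\}$, and note that $\Lambda_p\subset K_1$ for $p\in\mathscr P_n(K)$.

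\begin{Lemma}\label{round}
Let $\mu\in\mathcal P(K)$ and $0<\eps<1$. There is $p\in\mathscr P_n(K)$ such that
\[
|p|\ge\frac{c\,\eps}{n}\,e^{nU_\mu}
\]
on $K_1$, outside a set of area at most $Cn\eps$. The constants depend only on $K$.
\end{Lemma}

\begin{proof}
Let $\{\zeta_i\}$ be a maximal $\eps$-separated subset of $K$. Move the mass of $n\mu$ to the nearest points $\zeta_i$. This gives masses $t_i\ge0$ with sum $n$, and we set $V(z)=\sum t_i\log|z-\zeta_i|$. Since $1/|z|$ is locally integrable, $\int_{K_1}|V-nU_\mu|\,dm\le Cn\eps$. Hence $V\ge nU_\mu-1$ on $K_1$ outside a set of area $Cn\eps$.

Put $\rho=\eps/(4n)$, $k(z)=\log\max(|z|,\rho)$ and $B_i=\overline{B(\zeta_i,\rho)}$. Among all nonnegative integers $n_i$ with sum $n$, choose those which maximize
\[
\sum_{i,j}(n_i-t_i)(n_j-t_j)\,k(\zeta_i-\zeta_j).
\]
Let $p(z)=\prod(z-\zeta_i)^{n_i}$ and $W(z)=\sum(n_i-t_i)k(z-\zeta_i)$. If $n_j\ge1$ and $i\ne j$, moving one unit from $n_j$ to $n_i$ changes the double sum by
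\[
2W(\zeta_i)-2W(\zeta_j)-2\log(|\zeta_i-\zeta_j|/\rho).
\]
This is not positive. So, with $R=1+\operatorname{diam}K$,
\begin{equation}\label{exchange}
W(\zeta_j)\ge\max_iW(\zeta_i)-\log(R/\rho)\quad\text{whenever }n_j\ge1.
\end{equation}
On $B_i$ the $i$th term of $W$ is constant, and the sum of the others has gradient at most $4n/\eps$. Thus $|W-W(\zeta_i)|\le1$ on $B_i$. Outside $\bigcup B_i$ the function $W$ is harmonic, including at $\infty$, where it vanishes. The maximum principle therefore gives $\max_iW(\zeta_i)\ge-1$.

By \eqref{exchange}, $W\ge-2-\log(R/\rho)$ on the union $Z$ of those $B_j$ for which $n_j\ge1$. Outside $Z$ the function $W$ is superharmonic, because the remaining coefficients are $-t_i\le0$. So the same lower bound holds everywhere. Finally, $\log|p|-V\ge W$ outside $Z$, and $m(Z)\le\pi n\rho^2\le\eps$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
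Put $\kappa=\log\cp(F)$. Let $\sigma$ be a probability measure with bounded density and compact support in $\C\setminus E$. We claim that $M=\max_KU_\sigma$ is at least $\kappa/2$.

Let $v=U_\sigma-M$, let $z\in F\setminus K$, and take $B=B(\zeta,\rho)$ as in \eqref{steep}. Put $L=\sup_Bg$. By \eqref{BW}, the harmonic function $L-v$ is nonnegative in $B$, and it is at least $L$ at $\zeta$. Harnack's inequality gives
\[
v(z)\le L-\frac{\rho-|z-\zeta|}{\rho+|z-\zeta|}\,L\le\frac{2|z-\zeta|L}{\rho}\le\frac{g(z)}2.
\]
On $K$ we have $v\le0\le g/2$. Integrating against $\nu_F$, and using Frostman's theorem and \eqref{increment}, we obtain
\[
\kappa-M\le\int U_{\nu_F}\,d\sigma-M=\int v\,d\nu_F\le\frac12\int g\,d\nu_F=\frac\kappa2.
\]
This proves the claim.

The function $(\mu,\sigma)\mapsto\int U_\sigma\,d\mu=\int U_\mu\,d\sigma$ is affine in each variable, and continuous in $\mu$ on the compact convex set $\mathcal P(K)$. For such a function the minimax theorem \cite{Fan} asserts that $\max_\mu\inf_\sigma=\inf_\sigma\max_\mu$. Hence some $\mu\in\mathcal P(K)$ has $\int U_\mu\,d\sigma\ge\kappa/2$ for all the measures $\sigma$ above. In other words, $U_\mu\ge\kappa/2$ a.e.\ off $E$. Apply Lemma \ref{round} with $\eps=Cne^{-n\kappa/2}$. It gives $m(\Lambda_p)\le m(E)+Cn^2e^{-n\kappa/2}$. If $\eps\ge1$, this bound is trivial because $\Lambda_p\subset K_1$.

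For \eqref{upperlambda}, take the open set $E=\{H>\lambda\}$ and the closed set $F=\{g\ge4\lambda d_K\}\supset K$. Both are bounded, since $g$ grows logarithmically. Given $z\in F\setminus K$, let $\zeta\in K$ be nearest to $z$, and let $\rho=\dist(\zeta,\C\setminus E)$. The disc $B(\zeta,2d_K(z))$ lies in $E$, so $z\in B(\zeta,\rho)$. For $r>\rho$ the disc $B(\zeta,r)$ is not contained in $E$, so $g\le\lambda r$ on it. Hence $g\le\lambda\rho$ on $B(\zeta,\rho)$, and \eqref{steep} holds. Since $F\supset\{|\nabla g|>8\lambda\}$, the inequality \eqref{increment} gives $\kappa\ge2\lambda^2m(|\nabla g|>8\lambda)$.
\end{proof}

We turn to the lower bound, which uses two published results.

\begin{thm}[{\cite[(2.1) and Theorem 2.2]{NPS}}]\label{nps}
Let $u\not\equiv0$ be harmonic near $\overline\D$, with $u(0)=0$, and let $N\ge3$. Suppose that $u$ changes sign at most $N$ times on $\T=\partial\D$, or that $\sup_\D|u|\le e^N\sup_{\frac12\D}|u|$. Then $m(\D\cap\{u>0\})\ge c/\log N$, where $c$ is absolute.
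\end{thm}

\begin{thm}[\cite{Pom}]\label{pom}
If $z_1,\dots,z_n$ lie in a continuum $F$ and $n\ge2$, then, with $C$ absolute,
\[
\prod_{i\ne j}|z_i-z_j|\le(Cn\log n)^n\cp(F)^{n(n-1)}.
\]
\end{thm}

\begin{proof}[Proof of Proposition \ref{lower}]
We show that the lemniscate is not thin away from $K$, then bound a capacity from above, and finally bound it from below.

\textbf{Step 1:} If $y\in\overline{\Lambda_p}\setminus K$ and $B=B(y,d_K(y))$, then
\begin{equation}\label{fat}
m(B)\le C\ell_n\,m(B\cap\Lambda_p).
\end{equation}
Indeed, $u=\log|p(y)|-\log|p|$ is harmonic and nonconstant in $B$, and $\{u>0\}\subset\Lambda_p$. On a circle, $|p|^2$ is a trigonometric polynomial of degree at most $n$, so $u$ changes sign there at most $2n$ times. Theorem \ref{nps}, applied on $\frac12B$, gives \eqref{fat} with $\ell_n=\log n$.

If $K$ is convex, a line separates $B$ from the zeros. So $p'/p=\sum1/(z-z_j)$ maps $B$ into an open half-plane bounded by a line through $0$. Hence $\log p$ is univalent in $B$. By Koebe's distortion theorem, on $\frac12B$ we have
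\[
\log p(z)-\log p(y)=\frac{p'(y)}{p(y)}(z-y)\big(1+O(|z-y|/d_K(y))\big)
\]
with an absolute constant. Thus $\Lambda_p$ contains a sector with vertex $y$, opening $\pi/2$ and radius $c\,d_K(y)$. This is \eqref{fat} with $\ell_n=1$.

\textbf{Step 2:} Let $Y\subset\overline{\Lambda_p}$ be compact, and let $Y_r$ be its closed $r$-neighbourhood. We claim that
\begin{equation}\label{capbound}
\log\cp(K\cup Y_r)\le C\,\mathcal E\big(C\ell_nA+m(Y_r)\big).
\end{equation}
Cover $Y$ by finitely many discs $B(y,\max(d_K(y),r))$ with $y\in Y$. By Vitali's lemma, we can select disjoint discs $B_i=B(y_i,r_i)$ among them with $Y\subset\bigcup3B_i$. Then $Y_r\subset\bigcup4B_i$. Each $B_i$ either lies in $Y_r$ or satisfies \eqref{fat}. So $X=\bigcup B_i$ has area at most $C\ell_nA+m(Y_r)$.

Put $h_i=\sup_{7B_i}g$. The disc $7B_i$ lies in a disc of radius $8r_i$ centred on $K$. Hence $h_i\le8r_iH$ on $B_i$, and $\sum h_i^2\le C\int_XH^2dm$. Since $g\ge0$, Jensen's formula on the circles of radii $5r_i$ and $6r_i$ gives $\nu_K(5B_i)\le Ch_i$.

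Let $\chi_i$ be the radial, piecewise linear function which equals $1$ on $4B_i$ and $0$ off $5B_i$. Put $\phi=\max_ih_i\chi_i$. Then $g\le\phi$ on $K\cup Y_r$ outside a polar set. If $\tau$ is the equilibrium measure of $K\cup Y_r$, then \eqref{energy} gives
\begin{align*}
I(\tau)&\le2\int\phi\,d\nu_K+2\int\phi\,d(\tau-\nu_K)-\|\tau-\nu_K\|^2\\
&\le2\int\phi\,d\nu_K+\frac1{2\pi}\int|\nabla\phi|^2dm\le C\sum h_i^2.
\end{align*}
This proves \eqref{capbound}.

\textbf{Step 3:} By the change of variables $w=p(z)$,
\[
A=\int_\D\sum_{p(z)=w}|p'(z)|^{-2}\,dm(w).
\]
So for some $w\in\D$ the polynomial $p-w$ has distinct roots $y_1,\dots,y_n\in\Lambda_p$ with $\sum|p'(y_j)|^{-2}\le A/\pi$. The inequality between arithmetic and geometric means gives
\begin{equation}\label{disc}
\prod_{i\ne j}|y_i-y_j|=\prod_j|p'(y_j)|\ge(\pi n/A)^{n/2}.
\end{equation}
Take $Y=\{y_1,\dots,y_n\}$ and $r=e\sqrt{A/(\pi n)}$, so that $m(Y_r)\le e^2A$. Let $\tau$ be the average of the uniform probability measures on the circles $\partial B(y_j,r)$. By subharmonicity and \eqref{disc},
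\[
n^2I(\tau)\ge\sum_{i\ne j}\log|y_i-y_j|+n\log r\ge n.
\]
Thus $\log\cp(Y_r)\ge1/n$, and \eqref{capbound} gives the first assertion.

If $K$ is connected, so is $F=K\cup\overline{\Lambda_p}$, because each component of $\Lambda_p$ contains a zero of $p$. By \eqref{disc} and Theorem \ref{pom},
\[
\log\cp(F)\ge\frac1{2n}\log\frac{c}{A\,n\log^2n}.
\]
Now apply \eqref{capbound} with $Y=\overline{\Lambda_p}$ and with $r$ so small that $m(Y_r)\le2A$.
\end{proof}

\begin{remark}
The last proof also applies to $\{|p|<t\}$ for $t<1$, if $r$ is divided by $t$ in Step 3. For $K=\overline\D$ we have $H\le1$, so $m(|p|<t)\ge ct^2/n$ for all $p\in\mathscr P_n(\overline\D)$. The polynomial $z^n-1$ shows that the order $1/n$ is sharp. This closes the gap between $n^{-4}$ and $n^{-1}$ in \cite[Theorem 3]{KLR}.
\end{remark}

\section{Minimal lemniscate area when zeros are in a continuum}

Let $K$ be a continuum of capacity $1$, and let
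\[
\psi(w)=w+\sum_{j\ge0}a_jw^{-j}
\]
map $\{|w|>1\}$ conformally onto the unbounded component of $\C\setminus K$. Then $g$ vanishes off this component, and $|\nabla g(\psi(w))|=1/|w\psi'(w)|$. When the distribution of $|\nabla g|$ follows a power law, our two propositions also capture the logarithmic factors.

\begin{thm}\label{sharp}
Let $K$ be a continuum of capacity $1$ such that $m(|\nabla g|>\lambda)\asymp\lambda^{-q}$ for large $\lambda$, where $q>2$. Then for all large $n$,
\[
\frac c{\ell_n}\Big(\frac{\log n}n\Big)^{q/(q-2)}\le A_n(K)\le C\Big(\frac{\log n}n\Big)^{q/(q-2)},
\]
where $\ell_n=1$ if $K$ is convex and $\ell_n=\log n$ otherwise. In particular,
\[
A_n([-2,2])\asymp(\log n/n)^2,
\]
and $A_n(K)\asymp(\log n/n)^{2-\theta/\pi}$ for a convex polygon of capacity $1$ with smallest interior angle $\theta$.
\end{thm}

\begin{proof}
By \eqref{weak} with $2<s<q$, we have $m(H>\lambda)\le C\lambda^{-q}$ for large $\lambda$. The upper bound follows from \eqref{upperlambda} on taking $\lambda^{2-q}=C_1\log n/n$ with $C_1$ large. We also get $\mathcal E(A)\le CA^{1-2/q}$ for $A\le1$.

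Now choose $p$ with $A=m(\Lambda_p)\le2A_n(K)$. Since $q/(q-2)>1$, the upper bound shows that the logarithm in \eqref{lowerconn} is at least $c\log n$. Hence $(\ell_nA)^{1-2/q}\ge c\log n/n$, which is the lower bound.

For $[-2,2]$ we have $|\nabla g|=|z^2-4|^{-1/2}$, so the hypothesis holds with $q=4$. For a convex polygon with vertices $v_j=\psi(w_j)$ and interior angles $\theta_j$, the Schwarz--Christoffel formula reads $\psi'(w)=\prod(1-w_j/w)^{1-\theta_j/\pi}$. So $|\nabla g|$ is bounded away from the vertices, while
\[
|\nabla g(z)|\asymp|z-v_j|^{-(\pi-\theta_j)/(2\pi-\theta_j)}
\]
for $z\notin K$ near $v_j$. The hypothesis holds with $q=2(2\pi-\theta)/(\pi-\theta)$, and then $q/(q-2)=2-\theta/\pi$.
\end{proof}

Brennan's conjecture \cite{Brennan}, in its nontrivial range, is the assertion that
\begin{equation}\label{brennan}
\int_\D|f'|^{2-s}\,dm<\infty\quad\text{for every univalent }f:\D\to\C
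\end{equation}
whenever $2<s<4$. We do not assume it. The estimates of Hedenmalm and Shimorin \cite{HS} give \eqref{brennan} for $2<s\le3.7$.

\begin{cor}
Every continuum $K$ of capacity $1$ satisfies $A_n(K)\ge c\,n^{-2.18}$. Brennan's conjecture holds if and only if $\alpha(K)\le2$ for every such $K$.
\end{cor}

\begin{proof}
For $s>2$, the condition $\nabla g\in L^s_{\rm loc}$ means that $|\psi'|^{2-s}$ is integrable on $\{1<|w|<2\}$. For $\zeta\in K$, the function $f_\zeta(z)=1/(\psi(1/z)-\zeta)$ is univalent in $\D$. Every univalent function with $f(0)=0$ and $f'(0)=1$ arises in this way from some $K$. On $\{1<|w|<2\}$,
\[
|f_\zeta'(1/w)|\asymp|\psi'(w)|\,|\psi(w)-\zeta|^{-2}.
\]
Thus $|f_\zeta'|\ge c|\psi'|$, and $|\psi'|\ge c\min(|f'_\zeta|,|f'_{\zeta'}|)$ for two fixed distinct points $\zeta,\zeta'\in K$. So \eqref{brennan} holds for a given $s$ if and only if $\nabla g\in L^s_{\rm loc}$ for all continua of capacity $1$. By Theorem \ref{main}, $q(K)\ge4$ is equivalent to $\alpha(K)\le2$. The first assertion follows from Theorem \ref{main}(a), since $3.7/1.7<2.18$.
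\end{proof}

\section{Minimal lemniscate area when zeros are in a smooth domain}

Now let $K$ be the closure of a domain bounded by a $C^\infty$ Jordan curve. By the Kellogg--Warschawski theorem, the interior and exterior conformal maps are bi-Lipschitz and $C^\infty$ up to the boundary. Thus $q(K)=\infty$, and \eqref{law} says only that $\alpha(K)\le1$. In terms of the coefficients of $\psi$, put
\[
\gamma=\sup\{b\in[0,1):a_j=O(\exp(-j^b))\}.
\]
Then $1/\gamma$ is the Gevrey index of the parametrization $\psi(e^{it})$ of $\partial K$.

\begin{thm}\label{gevrey}
If $\cp(K)=1$ and $\gamma>0$, then
\[
\alpha(K)=\frac{2-2\gamma}{2-\gamma}.
\]
\end{thm}

For example, $a_j=\eps\exp(-j^\gamma)$ defines a convex set when $\eps$ is small. So every exponent in $[0,1)$ occurs.

\begin{proof}
Fix $b\in(0,\gamma)$, so that $\sum j^2|a_j|e^{j^b}<\infty$. For small $\delta$, let $\psi_\delta$ be the part of the series for $\psi$ with $j\le\delta^{-1/(1-b)}$. These indices satisfy $j\delta\le j^b$, so $\psi_\delta''$ is bounded on $\{|w|\ge e^{-\delta}\}$ uniformly in $\delta$. Also $\psi_\delta\to\psi$ in $C^1$ on $\{|w|\ge1\}$. It follows that $\psi_\delta$ is uniformly bi-Lipschitz on $\{|w|\ge e^{-\delta}\}$. Moreover,
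\begin{equation}\label{trunc}
|\psi-\psi_\delta|\le C\exp\big(-\delta^{-b/(1-b)}\big)\quad\text{on }\{|w|\ge1\}.
\end{equation}
Step 1 bounds the area from below. Steps 2 and 3 construct polynomials with small area.

\textbf{Step 1:} Put $\delta=n^{-(1-b)/(2-b)}$ and $L=n\delta^2=\delta^{-b/(1-b)}$. Suppose that $p\in\mathscr P_n(K)$ has $m(\Lambda_p)\le\eps\delta^2/\log n$. We reach a contradiction when $\eps$ is a small constant and $n$ is large. The constants below do not depend on $\eps$. The idea is that $p$ must be nearly constant on a set of almost full capacity.

Replace each interior zero of $p$ by its harmonic measure on $\partial K$. This gives $\mu\in\mathcal P(\partial K)$ such that $h=nU_\mu\ge\log|p|$. Let $\varphi$ map $\D$ conformally onto the interior of $K$, and let
\[
N=\{w:|w|\le1-1/n,\ h(\varphi(w))\le0\}.
\]
We claim that for $w\in N$ and $\rho=1-|w|$,
\begin{equation}\label{fatinside}
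m\big(\varphi^{-1}(\Lambda_p)\cap B(w,\rho)\big)\ge c\rho^2/\log n.
\end{equation}
Let $z=\varphi(w)$, and take a disc $B=B(z,c\rho)\subset\varphi(B(w,\rho/2))$. On it $|h|\le Cn\log n$. If $\sup_{\frac12B}|h-h(z)|\ge e^{-n^2}$, then Theorem \ref{nps} applied to $h(z)-h$ gives \eqref{fatinside}. Otherwise $|p|^2\le1+3e^{-n^2}$ on $\frac12B$. Since $p$ is monic, Parseval's identity on a circle about any $z'\in\frac14B$ then gives $|p(z')|^2+(c\rho/4)^{2n}\le1+3e^{-n^2}$. So $\frac14B\subset\Lambda_p$, and \eqref{fatinside} holds again.

Define a $1$-Lipschitz function on $\T$, and three domains, by
\[
y(\xi)=\max\Big\{\frac1n,\ \max_{w\in N}\big(2(1-|w|)-|\xi-w|\big)\Big\},\qquad
D_t=\{r\xi:\xi\in\T,\ 0\le r<1-t\,y(\xi)\},
\]
for $t=1,2,3$. (If $N$ is empty, $y=1/n$.) By \eqref{fatinside}, $y\le C\sqrt\eps\,\delta+1/n$. The domain $D_1$ misses $N$, so $h\circ\varphi>0$ on $D_1$. Each point of $\D\setminus D_1$ lies within $1/n$ of $\T$, or within $2(1-|w|)$ of some $w\in N$. Hence \eqref{fatinside} and Vitali's lemma give
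\begin{equation}\label{removed}
m(\D\setminus D_3)\le Cm(\D\setminus D_1)\le C(\eps\delta^2+1/n).
\end{equation}
For $t=1,2$, every $w\in\overline{D_{t+1}}$ is at distance at least $c(1-|w|)\ge c/n$ from $\partial D_t$, because $y$ is Lipschitz. Following radii, we see that $\overline{D_{t+1}}$ has diameter $O(\log n)$ in the hyperbolic metric of $D_t$.

Let $\sigma$ be the image under $\psi_\delta$ of the uniform probability measure on $\{|w|=e^{-\delta}\}$. Then $U_\sigma(\psi_\delta(w))=\log|w|$ for $|w|\ge e^{-\delta}$. By \eqref{trunc}, $U_\sigma\le Ce^{-L}$ on $\partial K$, and $\sigma$ is supported in $K$ at distance at least $c\delta$ from $\partial K$. So it is supported in $\varphi(D_2)$ if $\eps$ is small. We have $\int h\,d\sigma=n\int U_\sigma\,d\mu\le Cne^{-L}$. Harnack's inequality in $D_1$ therefore gives $h\le n^Ce^{-L}$, and hence $|p|<1+2n^Ce^{-L}$, on $\varphi(D_2)$. On the other hand, $|p|\ge1$ at some point of $\varphi(\frac12\D)$, since $\Lambda_p$ has small area. The Schwarz--Pick lemma in $D_2$ now yields
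\begin{equation}\label{flat}
|p'|\le n^Ce^{-L}\quad\text{on }F=\varphi(\overline{D_3}).
\end{equation}

Move $\nu_K$ to $\partial F$ along the images of the radii, and call the resulting measure $\tau$. As $\nu_K$ has bounded density with respect to arc length,
\[
\Big|\int\phi\,d(\tau-\nu_K)\Big|\le C\int_{K\setminus F}|\nabla\phi|\,dm
\]
for smooth $\phi$. So $\|\tau-\nu_K\|^2\le Cm(K\setminus F)$. By \eqref{energy} and \eqref{removed}, $\log\cp(F)\ge-C(\eps\delta^2+1/n)$. Since $p'/n$ is monic,
\[
\max_F|p'|\ge n\cp(F)^{n-1}\ge c\,e^{-C\eps L}.
\]
For small $\eps$ this contradicts \eqref{flat}, because $L$ is a positive power of $n$. Thus $A_n(K)\ge c\,n^{-(2-2b)/(2-b)}/\log n$ for all large $n$. Letting $b\to\gamma$ gives $\alpha(K)\le(2-2\gamma)/(2-\gamma)$. Since $\alpha(K)\ge0$, this settles the case $\gamma=1$.

\textbf{Step 2:} Suppose that $\gamma<1$, and fix $b'\in(\gamma,1)$. Put $u=1/b-1$ and $u'=1/b'-1$. Outside $K$ let
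\[
G(z)=\int\frac{d\nu_K(\zeta)}{z-\zeta}=(\log\psi^{-1})'(z),\qquad G_k=\frac{G^{(k)}}{k!},\qquad M_k=\sup_{\C\setminus K}|G_k|.
\]
Each $G_k$ extends continuously to $\partial K$ and attains $M_k$ there. We claim that
\begin{equation}\label{Mk}
M_k\le k^{uk}\ \text{ for all large }k,\qquad M_k\ge k^{u'k}\ \text{ for infinitely many }k.
\end{equation}
For $v>0$, consider the property that the $k$th Taylor coefficient is at most $(Ck^v)^k$, for all $k\ge1$ and at all boundary points. For $\psi(e^t)$ on the imaginary axis, integration by parts and termwise differentiation show that it is equivalent to $a_j=O(\exp(-cj^{1/(1+v)}))$.

The property passes to the inverse function when the first derivative is bounded away from $0$. Indeed, the Taylor polynomial of degree $k$ is then univalent in a disc of radius $ck^{-v}$, and Cauchy's estimate bounds the $k$th coefficient of its inverse. So $\log\psi^{-1}$ has the property for $v>1/\gamma-1$ and fails it for $v<1/\gamma-1$. This proves \eqref{Mk}.

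Take a large $k$ and $z_0\in\partial K$ with $|G_k(z_0)|\ge k^{u'k}$. From now on let $\delta=k^{-2u}$. Let $a$ be the point at distance $\delta$ from $z_0$ on the outer normal. By Taylor's formula,
\[
\Big|G_k(z_0)-\sum_{i=0}^{k-1}\binom{k+i}{k}G_{k+i}(a)(z_0-a)^i\Big|\le4^kM_{2k}\delta^k\le C^k.
\]
Hence some $l\in[k,2k)$ satisfies $|G_l(a)|\ge(ck^{u'})^l\ge2R^{-l-1}$, where $R=C_1k^{-u'}$ and $C_1$ is a large constant.

Let $S=\{z\in K:\dist(z,\partial K)\ge\delta,\ |z-a|\ge R\}$. Let $\sigma\in\mathcal P(S)$ and $M=\max_{\partial K}U_\sigma=\max_KU_\sigma$. By \eqref{BW}, the function $M+g-U_\sigma$ is nonnegative and harmonic outside $K$, and it equals $M$ at infinity. By Harnack's inequality it is at most $CM/\delta$ on $B(a,\delta/2)$. Applying $2\partial_z$ to it gives $G(z)-\int d\sigma(\zeta)/(z-\zeta)$. The $l$th Taylor coefficient of this function at $a$ has modulus at least $2R^{-l-1}-R^{-l-1}\ge1$. Cauchy's estimates give $1\le M(C/\delta)^{l+2}$, so
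\[
M\ge\kappa:=\exp(-Ck\log k).
\]
As in Proposition \ref{upper}, the minimax theorem provides $\mu\in\mathcal P(\partial K)$ with $U_\mu\ge\kappa$ a.e.\ on $S$.

\textbf{Step 3:} This gain is too small for Lemma \ref{round}. We discretize instead by the classical construction of self-inversive polynomials. Put
\[
n=\lceil k^{1+2u}\log^2k\rceil,\qquad J=\lfloor n/3\rfloor,\qquad\eta=n^{-3}.
\]
Let $\tau$ be the measure on $\T$ which $\psi$ carries to $(1-\eta)\nu_K+\eta\mu$. Its moments $t_r=\int\bar w^{\,r}d\tau$ satisfy $|t_r|\le\eta$ for $r\ge1$. Let $Q$ be the Taylor polynomial of degree $J$ of $\exp(-n\sum_{r=1}^Jt_rw^r/r)$. On $\overline\D$ we have $|Q-1|\le e^{nJ\eta}-1<1$. So $w^n\overline{Q(1/\bar w)}/Q(w)$ is a Blaschke product of degree $n$, and therefore
\[
Q(w)+w^n\,\overline{Q(1/\bar w)}=\prod_{j=1}^n(1-\bar w_jw)\quad\text{with all }w_j\in\T.
\]
Comparing logarithms up to order $J$ gives $\frac1n\sum_j\bar w_j^{\,r}=t_r$ for $1\le r\le J$. Thus $\frac1n\sum\delta_{w_j}$ and $\tau$ agree on trigonometric polynomials of degree at most $J$. Let $p(z)=\prod(z-\psi(w_j))\in\mathscr P_n(K)$.

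Let $z\in K_1$ satisfy $\dist(z,\partial K)\ge\delta$. By \eqref{trunc}, on $\T$ the function $\log|z-\psi|$ differs from $\log|z-\psi_\delta|$ by at most $C\delta^{-1}e^{-k^2}$. The latter function is harmonic and $O(\log k)$ in the annulus $|\log|w||<c\delta$. So its $r$th Fourier coefficient is $O(e^{-c\delta|r|}\log k)$. Since $J\delta\asymp k\log^2k$, we conclude that
\[
\frac1n\log|p(z)|=(1-\eta)g(z)+\eta\,U_\mu(z)+O\big(e^{-ck\log^2k}\big).
\]
This is positive a.e.\ on $S$, where $\eta U_\mu\ge e^{-Ck\log k}$. It is also positive for $z\notin K$, where $g(z)\ge c\delta$ and $U_\mu(z)\ge\log\delta$. Up to a null set, $\Lambda_p$ therefore lies in the union of $B(a,R)$ and the $\delta$-neighbourhood of $\partial K$. Hence
\[
A_n(K)\le C(R^2+\delta)\le Ck^{-2u'},
\]
and $\alpha(K)\ge2u'/(1+2u)$. Letting $b,b'\to\gamma$ completes the proof.
\end{proof}

Theorems \ref{main} and \ref{gevrey} approach the exponent $1$ from opposite sides. We leave open whether $\alpha(K)=1$ for every $C^2$ Jordan domain of capacity $1$ whose boundary belongs to no Gevrey class.

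\end{document}
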